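# Existence, uniqueness and $\mathcal C^1$-regularity of geodesics in interacting gravitational waves below Lipschitz regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study geodesics of continuous metrics which contain any finite number of interacting waves, the $j$-th wave having a connection that is only $L^{q_j}$ in its phase. If $1/q_j+1/q_k\le1$ for $j\neq k$, geodesics crossing the waves exist, are unique and $\mathcal C^1$, and are stable under regularization. In null coordinates, under a mild extra condition, the same holds for all causal initial data. In double null coordinates the causal geodesics are exactly the locally maximizing curves. The condition on the exponents is sharp, even among $\mathcal C^1$-metrics.

## 1 Introduction

The connection of an impulsive gravitational wave jumps across the wave front, so classical ODE theory does not determine the motion of free particles. Podolský, Sämann, Steinbauer and Švarc [1] solved this problem for nonexpanding waves on backgrounds of constant curvature, obtaining unique $\mathcal C^1$-geodesics. Their theorem requires a Lipschitz metric which is smooth off a single totally geodesic hypersurface, and initial data off that hypersurface. Waves produced by the Einstein equations can be much rougher. They collide, their shear may be only square integrable [8], and at a weak null singularity it is merely integrable [9].

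Here we remove these restrictions. We allow *any finite number of waves*, *unbounded Christoffel symbols* and *dense singular sets*. We use no field equations, curvature bounds or symmetries. Our results are the following.

- Geodesics transversal to the waves are unique, in any signature and gauge, and obey a Lipschitz estimate (Theorem 3.2).
- In null coordinates all causal geodesics are unique, including those tangent to a wave front (Theorem 3.3).
- In double null coordinates they coincide with the local maximizers (Theorem 3.5).
- The integrability exponents in these theorems cannot be improved (section 4).

The main idea is to split the force into one part for each wave, and to compare each part along two geodesics *at equal values of its own phase*. Then only products of different waves enter the estimates.

We introduce the metrics in section 2. After reviewing earlier work in section 3.1, we prove the theorems in sections 3.2–3.4 and return to the waves of [1] in section 3.5. Section 4 contains the counterexamples. Two technical lemmas are proved in appendix A.

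## 2 Rough waves and their metrics

Our hypotheses are local. We work in a bounded open box $O\subset\mathbb R^n$, which we shrink when convenient, and $|\cdot|$ is the Euclidean norm.

### 2.1 The class of metrics

Fix *phases* $u_1,\dots,u_N\in\mathcal C^{1,1}(\bar O)$ and bounded open intervals $I_j\supset u_j(\bar O)$.

**Definition 2.1.** A continuous semi-Riemannian metric $g$ is a *wave metric* if
$$g^{-1}(x)=G(u_1(x),\dots,u_N(x),x),$$
where $G(y,x)$ is a bounded continuous symmetric matrix on $I_1\times\dots\times I_N\times O$ whose distributional derivatives satisfy
$$
\begin{aligned}
|\partial_xG|+|\partial_x^2G|&\le K,\\
|\partial_{y_j}G|+|\partial_x\partial_{y_j}G|&\le K\mu_j(y_j),\\
|\partial_{y_j}\partial_{y_k}G|&\le K\mu_j(y_j)\mu_k(y_k)\qquad(j\ne k).
\end{aligned}\tag{A}
$$
Here $1\le\mu_j\in L^{q_j}(I_j)$, $q_j\in[1,\infty]$, and
$$\frac1{q_j}+\frac1{q_k}\le1\qquad(j\ne k).\tag{B}$$

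Nothing is assumed about $\partial_{y_j}^2G$, which carries the singular curvature of the $j$-th wave. By the chain rule, (A) is preserved under smooth functions of the components, so it may equally be imposed on $g$. We write $M_j$ for a primitive of $\mu_j$. A vector $w$ is *transversal* if $du_j(w)\ne0$ for all $j$.

A sequence of wave metrics $g_i$ with the same phases *approximates* $g$ if $G_i\to G$ uniformly and (A) holds with one constant $K$ and weights $\mu_{j,i}$ satisfying
$$\sup_i\,\sup_{|I|\le r}\int_I\mu_{j,i}\to0\qquad(r\to0),\tag{2.1}$$
where $I$ runs over intervals. Mollifying $G$ gives such a sequence. The Christoffel symbols are not required to converge strongly, so high-frequency limits are allowed.

### 2.2 Null coordinates

**Definition 2.2.** A Lorentzian wave metric is of *null type* if the phases are coordinates, $u_j=x^j$, on which $G$ depends only through $y$, if $g^{jj}=0$ for $j\le N$, and if the null fields $L_j=\operatorname{grad}x^j$ satisfy
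$$|L_j\wedge\partial_jL_j|\le\zeta_j(x^j),\qquad \zeta_j\in L^2.\tag{C}$$

Condition (C) is automatic if $q_j\geq2$, and by (B) at most one index has $q_j<2$. For approximations of null type we also require (2.1) for $\zeta_{j,i}^2$.

For $N=2$ we write $x=(u,v,\theta)$. Up to the sign of $v$, the metric is then
$$g=-2\Omega^2\,du\,dv+h_{AB}(d\theta^A-b^Adu-\underline b^Adv)(d\theta^B-b^Bdu-\underline b^Bdv),\tag{2.2}$$
with $h$ positive definite. Here (A) is a condition on $\Omega,h,b,\underline b$, with $\partial_x$ meaning $\partial_\theta$. Condition (C) says that $|\partial_u\underline b|$ and $|\partial_vb|$ are bounded by $L^2$-functions of $u$ and $v$, respectively.

### 2.3 Examples

*Impulsive waves and shells.* A Lipschitz metric which is smooth up to $\{u=0\}$ from both sides equals $g_-+u_+k$, with $g_-,k$ smooth and $u_+=\max(u,0)$. It is thus a wave metric with $N=1$. The waves of [1] are
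$$g=\omega^{-2}\big[(\delta_{ij}+2U_+H_{,ij}+U_+^2H_{,ik}H_{,jk})\,dX^idX^j-2\,dU\,dV\big],\tag{2.3}$$
where $H=H(X)$ and $\omega=1+\frac\Lambda{12}\big(|X|^2-2UV-2U_+(H-X^iH_{,i})\big)$. For $H\in\mathcal C^{3,1}$ they are also of null type with $N=2$. So is the Khan–Penrose collision [10] away from its singularities.

*Arbitrary profiles.* Any metric depending smoothly on $x,f_1(u_1),\dots,f_N(u_N)$, with $f_j\in W^{1,q_j}$ and (B), is a wave metric. Take $\mu_j=1+|f_j'|$. Its curvature need not be a measure.

*Vacuum waves without symmetry.* The solutions of Luk–Rodnianski [8] and Luk [9] have the form (2.2) with $\underline b=0$ and bounded $\partial_vb$. The first two lines of (A) are angular estimates of the kind propagated in those works, and the null structure equations bound the mixed derivatives in terms of them. The exponents are $(2,2)$ for [8]. For [9] they are $(\infty,1)$ away from the bifurcation sphere, with the metric extended independently of $v$ beyond the singularity. We do not rework these PDE estimates. Our theorems apply to those solutions which have the angular regularity (A), and this may exceed the minimum needed for their existence.

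## 3 Geodesics in rough waves

### 3.1 Earlier results

Every Lipschitz metric has $\mathcal C^1$-geodesics in the sense of Filippov [4]. Their uniqueness was proved for impulsive *pp*-waves in [5], using $U$ as a parameter, for nonexpanding waves in [1], and for expanding waves in [2]. The general form of these results is uniqueness for transversal crossings of one hypersurface in a piecewise smooth Lipschitz metric [3]. For Lipschitz Lorentzian metrics, maximizers have a causal character [7] and are Filippov geodesics [6], but they may branch. The uniqueness results of [11, 12] for rough connections require curvature in $W^{1,p}$, which excludes impulses. Non-branching also enters the recent synthetic treatment of impulsive waves [13].

Below Lipschitz regularity, LeFloch and Smulevici [14] construct timelike geodesics in weakly regular Gowdy spacetimes, using that the connection is integrable along timelike curves. Sbierski [15] bounds the velocity of timelike geodesics approaching a weak null singularity, and Mancheva [16] studies dust there in spherical symmetry.

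In ODE theory, Cid and Tojo [17] prove uniqueness for continuous fields which are Lipschitz along one transversal foliation. Bressan [18] treats bounded fields of bounded directional variation. Comparing solutions after a change of time goes back to such work. Our fields are unbounded, need not have bounded variation, and are rough across several foliations at once.

### 3.2 Unique $\mathcal C^1$-geodesics crossing any number of waves

Let $E(x,p)=\frac12g^{ab}(x)p_ap_b$.

**Definition 3.1.** A *geodesic* is a $\mathcal C^1$-curve $x(t)$ whose momentum $p=g(\dot x,\cdot)$ is locally absolutely continuous and such that, for almost every $t$, the function $E(\cdot,p(t))$ is differentiable at $x(t)$ and $\dot p=-\partial_xE(x,p)$.

The definition does not refer to $G$ or to the phases. For transversal curves in piecewise smooth Lipschitz metrics it agrees with Filippov's notion, since both amount to $\mathcal C^1$-matching of classical geodesics.

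**Theorem 3.2.** *Let $g$ be a wave metric and $w_0$ a transversal vector at $x_0$. There are $T,C>0$ and a neighborhood $\mathcal U$ of $(x_0,w_0)$ with the following properties.*

*(i) Each datum in $\mathcal U$ determines exactly one geodesic on $[-T,T]$. Its velocity is absolutely continuous, it solves the classical geodesic equation almost everywhere, and $g(\dot x,\dot x)$ is constant.*

*(ii) Two such geodesics $x,\hat x$ with initial velocities $w,\hat w$ satisfy*
$$\max|x-\hat x|+\int_{-T}^T|\dot x-\dot{\hat x}|\,dt\le Cd,$$
*where*
$$d=|x(0)-\hat x(0)|+|w-\hat w|+\sum_j\big|M_j(u_j(x(0)))-M_j(u_j(\hat x(0)))\big|.$$
*If the $\mu_j$ are bounded, the geodesic flow is Lipschitz.*

*(iii) If $x(0)=\hat x(0)$, then $|x(t)-\hat x(t)-t(w-\hat w)|\le\frac12|t|\,|w-\hat w|$ for $|t|\le T$. Thus the exponential map is locally bi-Lipschitz in these directions.*

*(iv) If $g_i$ approximates $g$ and the data converge in $\mathcal U$, then the $g_i$-geodesics converge in $\mathcal C^1$ near $t=0$ to the $g$-geodesic.*

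If $g$ is Lorentzian and the $du_j$ are causal, every timelike vector is transversal.

**Proof:** We treat $t\ge0$. After changing signs, $c\le du_j(g^{-1}p)\le C$ with $c>0$ on a compact phase space neighborhood $\mathcal K$ of the datum. We regard time as an additional phase, with
$$u_0=t,\qquad\mu_0=1,\qquad M_0(t)=t,\qquad q_0=\infty.$$
Then (B) holds for all distinct $j,k\in\{0,\dots,N\}$. The letter $\kappa$ denotes quantities which tend to zero with $T$, uniformly for geodesics in $\mathcal K$.

*Step 1: Existence.* Let $z=(x,p)$ be a geodesic in $\mathcal K$. Write $u_j(t)$ for the phases along it, and $m_j(t)=M_j(u_j(t))$. Since $\dot u_j\ge c$, Lemma A.1 shows that $g$ is differentiable at $x(t)$ for almost every $t$. Put
$$f_0=-\tfrac12\partial_xG(p,p),\qquad f_j=-\frac{\partial_{y_j}G(p,p)}{2\,du_j(g^{-1}p)}\,du_j\quad(j\ge1),$$
so that $|f_j|\le C\mu_j(u_j)$. The equation reads $\dot p=\sum_{j\geq0}f_j\dot u_j$. With $s_j(y)$ the time at which $u_j=y$, this is equivalent to
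$$p(s)=p(0)+\sum_{j=0}^N\int_{u_j(0)}^{u_j(s)}f_j\big(z(s_j(y))\big)\,dy.\tag{3.1}$$
In particular
$$|p(s)-p(s')|\le C\sum_{j=0}^N|m_j(s)-m_j(s')|.\tag{3.2}$$
Hence, for small $\mathcal U$ and $T$, no geodesic with datum in $\mathcal U$ leaves $\mathcal K$ before time $T$. By (2.1), such a time can be chosen uniformly along any approximating sequence.

Mollifying $G$ gives $\mathcal C^{1,1}$-metrics, whose classical geodesics therefore exist on a common interval $[0,T]$. By Lemma A.2 a subsequence converges to a geodesic of $g$. By Lemma A.1(a), $g^{-1}(x(t))$ is absolutely continuous, and hence so is $\dot x$. The usual computations are valid at almost every $t$. They give the second order equation and the conservation of $E$.

*Step 2: Comparison at equal phases.* Let $z,\hat z$ be geodesics in $\mathcal K$ on $[0,T]$, and let $\delta=\max|x-\hat x|$. Let $J_j$ be the set of values which $u_j$ takes on both curves. It is empty or an interval of length at most $CT$. Define the finite number
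$$D=\sum_{j=0}^N\int_{J_j}\big|f_j(z(s_j(y)))-f_j(\hat z(\hat s_j(y)))\big|\,dy.$$
Subtract the two identities (3.1) at *arbitrary* times $s,\hat s$. The overlap of the $j$-th intervals of integration lies in $J_j$, and on the remaining pieces we use $|f_j|\le C\mu_j$. This gives
$$\big|p(s)-\hat p(\hat s)-p(0)+\hat p(0)\big|\le D+C\sum_{k=0}^N\Big(|m_k(0)-\hat m_k(0)|+|m_k(s)-\hat m_k(\hat s)|\Big).\tag{3.3}$$

Now take $y\in J_j$, $s=s_j(y)$ and $\hat s=\hat s_j(y)$. Transversality gives $|s-\hat s|\le C\delta$. Therefore $|x(s)-\hat x(\hat s)|\le C\delta$ and $|u_k(s)-\hat u_k(\hat s)|\le C\delta$ for all $k$. The map $\varphi(y)=u_k(s_j(y))$ has derivative between $1/C$ and $C$. Extend $\mu_k$ by zero outside $I_k$ for $k\geq1$. For $k\ne j$, Fubini's theorem and Hölder's inequality yield
$$
\begin{aligned}
\int_{J_j}\mu_j(y)\,|m_k(s)-\hat m_k(\hat s)|\,dy
&\le\int_{|\eta|\le C\delta}\int_{J_j}\mu_j(y)\,\mu_k(\varphi(y)+\eta)\,dy\,d\eta\\
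&\le C\delta\,T^{1-\frac1{q_j}-\frac1{q_k}}\,\|\mu_j\|_{L^{q_j}(J_j)}\sup_{|I|\le CT}\|\mu_k\|_{L^{q_k}(I)}\\
&\le\kappa\delta.
\end{aligned}\tag{3.4}
$$
In the last step either the power of $T$ is positive, or one of the exponents is finite and the corresponding norm tends to zero.

Both points have the same value of $u_j$, so Lemma A.1 gives
$$|f_j(z(s))-f_j(\hat z(\hat s))|\le C\mu_j(y)\Big(\delta+|p(s)-\hat p(\hat s)|+\sum_{k\ne j}|m_k(s)-\hat m_k(\hat s)|\Big).$$
We insert (3.3). *Its term $|m_j(s)-\hat m_j(\hat s)|$ vanishes*, because both values equal $M_j(y)$. Using $|p(0)-\hat p(0)|\le Cd$, $\int_{J_j}\mu_j\le\kappa$ and (3.4), we obtain $D\le\kappa(d+\delta+D)$. For small $T$ this gives
$$D\le\kappa(d+\delta).\tag{3.5}$$

*Step 3: Conclusion.* By (3.3) with $s=\hat s=t$ and Lemma A.1(a),
$$|\dot x-\dot{\hat x}|(t)\le C\Big(d+\delta+D+\sum_{k\geq1}|m_k(t)-\hat m_k(t)|\Big).\tag{3.6}$$
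We integrate, using (3.5) and the case $j=0$ of (3.4), and find
$$\int_0^T|\dot x-\dot{\hat x}|\,dt\le CTd+\kappa\delta.$$
Hence $\delta\le C|x(0)-\hat x(0)|+CTd$. This proves the estimate in (ii), and with it uniqueness. For bounded $\mu_k$, (3.6) also gives the pointwise Lipschitz bound on the velocities.

If $x(0)=\hat x(0)$, then $\delta\le CTd$ and $D\le\kappa d$. Also $|g^{-1}(x(t))-g^{-1}(x(0))|\le\kappa$. So (3.3) gives
$$|\dot x-\dot{\hat x}-(w-\hat w)|(t)\le\kappa d+C\sum_{k\geq1}|m_k(t)-\hat m_k(t)|.$$
By (3.4) the integral over $[0,T]$ is at most $\kappa Td$. Since $T$ may be replaced by any smaller time, (iii) follows.

Finally, by (i) applied to $g_i$ and by (3.2), the $g_i$-geodesics exist on a common interval and stay in $\mathcal K$. Lemma A.2 and uniqueness give (iv). $\square$

### 3.3 Causal geodesics with arbitrary initial data

Null geodesics can be tangent to a wave front, and there the constants of Theorem 3.2 degenerate. We call an integral curve of a nonzero constant multiple of some $L_j$ a *generator*. Causal vectors are understood to be nonzero.

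**Theorem 3.3.** *Let $g$ be of null type.*

*(i) Every causal vector determines exactly one maximal geodesic. Along it $g(\dot x,\dot x)$ is constant, and it is either everywhere transversal or a generator.*

*(ii) A maximal causal geodesic has no endpoint in $O$.*

*(iii) Let $g_i$ be an approximation of null type, for instance $g_i=g$, and let $g_i$-causal data converge to a causal datum. Then the geodesics converge in $\mathcal C^1$ on every compact subinterval of the domain of the limit geodesic.*

We prove this together with a compactness statement.

**Lemma 3.4.** *Let $g_i$ be as in (iii). Consider causal $g_i$-geodesics on a fixed compact interval, lying in a compact set, with $1/C\le|p_i|\le C$. Then a subsequence converges in $\mathcal C^1$ to a causal geodesic of $g$.*

**Proof:** Fix $j\le N$ and split $p=p_j\,dx^j+\tilde p$, with no summation over $j$. Since $g^{jj}=0$,
$$E=p_j\,L_j^a\tilde p_a+\tfrac12g^{ab}\tilde p_a\tilde p_b.\tag{3.7}$$

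*Step 1: Tangential data.* Let $\dot x(t_0)$ be causal with $\dot x^j(t_0)=0$. A causal covector orthogonal to the null covector $dx^j$ is a multiple of it, so $\tilde p(t_0)=0$. Independent null covectors are never orthogonal. Hence $\dot x^k\ne0$ near $t_0$ for all other $k\le N$, and
$$\lambda(t)=1+\sum_{k\ne j}\mu_k(x^k(t))$$
is integrable there. The equation for $\tilde p$ involves no derivative with respect to $x^j$. So (3.7) and Lemma A.1 give
$$|\dot{\tilde p}|\le C|p|\,\lambda\,|\tilde p|.\tag{3.8}$$
By Gronwall's inequality $\tilde p=0$ near $t_0$. Then $E(\cdot,p(t))\equiv0$, so $p$ is constant and the geodesic is locally a generator.

Conversely, generators exist by Peano's theorem, and they are geodesics. A generator is also a geodesic of the metric obtained by freezing $x^j$ at its value along the curve. That metric is a wave metric with the remaining phases, to which the generator is transversal. So it is unique by Theorem 3.2.

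*Step 2: A bound which is uniform up to the light cone.* For causal $p$ and $\dot x=g^{-1}p$ we have
$$|\tilde p|^2\le C|p|\,|\dot x^j|.\tag{3.9}$$
Indeed, take an orthonormal coframe in which $dx^j$ is a multiple of $e^0+e^1$, and write $p=\alpha e^0+\beta e^1+p_\perp$. Then $|\dot x^j|$ is comparable to $|\alpha-\beta|$, and $|p_\perp|^2\le|\alpha-\beta||\alpha+\beta|$. This bounds the distance $|\tilde p|$ from $p$ to the line $\mathbb R\,dx^j$ as claimed.

By (A) and (C), $\partial_jL_j=aL_j+R$ with $|a|\le C\mu_j$ and $|R|\le C\zeta_j$. Moreover $L_j^a\tilde p_a=\dot x^j$. Differentiating (3.7) and using (3.9), we find along transversal causal geodesics
$$|\dot p_j|\le C|p|\Big(\mu_j|\dot x^j|+\zeta_j\big(|p|\,|\dot x^j|\big)^{1/2}\Big).\tag{3.10}$$
This holds trivially along generators. The components of $\dot p$ with index larger than $N$ are $O(|p|^2)$, and $|p|$ is comparable to $|\dot x|$. Therefore
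$$\frac{|\dot p|}{|p|}\le C\Big(|\dot x|+\sum_j(\mu_j+\zeta_j^2)(x^j)\,|\dot x^j|\Big).$$
Each $x^j$ is monotone along a causal geodesic. So, on any piece of Euclidean length $r$ in a fixed compact set,
$$\int\frac{|\dot p|}{|p|}\,dt\le\varrho(r),\qquad\varrho(r)<\infty,\qquad\varrho(r)\to0\ \ (r\to0).\tag{3.11}$$
The function $\varrho$ can be chosen uniformly along approximations of null type.

*Step 3: Proof of (i) and (ii).* Theorem 3.2 and Step 1 give local existence, uniqueness and conservation of $E$ at every causal vector. By (3.11) the velocity cannot reach zero. By Step 1 a transversal causal geodesic cannot become tangential. This proves (i).

Suppose a causal geodesic on $[0,b)$ converges to a point of $O$. Near that point some linear function is temporal, so the final piece has finite Euclidean length. By (3.11), $p$ converges to a nonzero causal covector. Hence $b<\infty$, and the geodesic extends by (i).

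*Step 4: Proof of the lemma and of (iii).* By (3.11) a subsequence of $(x_i,p_i)$ converges uniformly to some $(x,p)$, with $\dot x=g^{-1}p$ causal. Near a time at which $\dot x$ is transversal, Lemma A.2 shows that $x$ is a geodesic.

Suppose instead that $\dot x^j(t_0)=0$. On a fixed neighborhood of $t_0$, (3.8) holds for $g_i$ with $\int\lambda_i$ bounded. So $\tilde p_i\to0$ uniformly there, and the range of $x_i^j$ shrinks to a point. By (3.10), the Cauchy–Schwarz inequality and (2.1), the variation of the $j$-th component of $p_i$ tends to zero. The limit is thus a generator near $t_0$. This proves the lemma.

By (3.11) and (ii), causal data near a compact set of causal vectors have a uniform time of existence for all large $i$. Applying the lemma and uniqueness on finitely many consecutive intervals gives (iii). $\square$

### 3.4 Geodesics and maximizing curves

Causal curves are now locally Lipschitz with future directed causal tangent almost everywhere, and $\ell(\gamma)=\int\sqrt{-g(\dot\gamma,\dot\gamma)}\,dt$. A causal curve is *locally maximizing* if, near each parameter value, it is longest among the causal curves with the same endpoints in some open set.

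**Theorem 3.5.** *Let $g$ be of null type with $N=2$. A causal curve is locally maximizing if and only if it is a reparametrized geodesic. In particular, local maximizers can be parametrized as $\mathcal C^1$-curves, are timelike or null throughout, and do not branch.*

**Proof:** We use the form (2.2) and put $\tau=u+v$. Near a given point choose a constant Lorentzian metric with strictly wider cones for which $\tau$ is temporal. Let $\mathcal V$ be a small open diamond of that metric. It is globally hyperbolic for all smooth metrics uniformly close to $g$. The Euclidean length of causal curves in $\mathcal V$ is comparable to the increase of $\tau$.

*Step 1: For each causal curve $\gamma$ in $\mathcal V$ there is a causal geodesic in $\mathcal V$ with the same endpoints which is at least as long.* We argue by smooth approximation, as Graf [19] does for $\mathcal C^1$-metrics. Mollify the coefficients of (2.2) to obtain $\Omega_i^2,h_i,b_i,\underline b_i$, with uniform errors at most $\varepsilon_i$, where $0<\varepsilon_i\to0$. Let $g_i$ be the metric (2.2) with coefficients $(1+\sqrt{\varepsilon_i})\Omega_i^2,h_i,b_i,\underline b_i$. This is a smooth approximation of null type.

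Write $\gamma=(u,v,\theta)$ and $\beta=\dot\theta-b\dot u-\underline b\dot v$. Define $\gamma_i=(u,v,\theta_i)$, with the same initial point, by
$$\dot\theta_i=b_i(u,v,\theta_i)\,\dot u+\underline b_i(u,v,\theta_i)\,\dot v+\beta.$$
All coefficients are Lipschitz in $\theta$, so $|\theta_i-\theta|\le C\varepsilon_i$ by Gronwall's inequality. For large $i$ it follows that
$$-g_i(\dot\gamma_i,\dot\gamma_i)\ge(1+\sqrt{\varepsilon_i})(1-C\varepsilon_i)\,2\Omega^2\dot u\dot v-(1+C\varepsilon_i)\,h(\beta,\beta)\ge-g(\dot\gamma,\dot\gamma).$$
Thus $\gamma_i$ is $g_i$-causal and has $g_i$-length at least $\ell(\gamma)$.

By the Avez–Seifert theorem, causally related points of a smooth globally hyperbolic spacetime are joined by a maximizing geodesic [20, Ch. 14]. Join the endpoints of $\gamma_i$ by such a $g_i$-geodesic, parametrized on $[0,1]$. These geodesics stay in a compact subset of $\mathcal V$. By (3.11) their momenta are bounded above and away from zero. Lemma 3.4 gives the required geodesic, and the lengths converge.

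*Step 2: Geodesics are locally maximizing.* Along a causal curve joining two points of a generator of $\{u=\mathrm{const}\}$ we have $\dot u=0$. Hence $\beta=0$, that is, $d\theta/dv=\underline b$. So the curve is that generator. The same argument applies with $u$ and $v$ exchanged.

Let $\gamma$ be a transversal causal geodesic, and let $s<s'$ be close to $t_0$. Let $\sigma$ be any causal geodesic in $\mathcal V$ from $\gamma(s)$ to $\gamma(s')$, parametrized on $[s,s']$. By (3.11) the relative oscillation of $\dot\sigma$ tends to zero as $s,s'\to t_0$. Its mean is $(\gamma(s')-\gamma(s))/(s'-s)$, so $\dot\sigma(s)$ is close to $\dot\gamma(t_0)$. Theorem 3.2(iii) now gives $\sigma=\gamma|_{[s,s']}$. By Step 1 this segment is maximizing.

*Step 3: Maximizers are geodesics.* Let $\gamma$ maximize in $\mathcal V$. Choose finitely many points on it, including the endpoints, and replace each piece by a geodesic from Step 1. The result is still maximizing.

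It has no corner. Suppose the one-sided velocities $w_1,w_2$ at a break point were not parallel. Then $w_1+w_2$ is timelike. Cut the corner by the coordinate segment between the points at parameter distance $\epsilon$ on either side. By continuity of $g$ this gains the length
$$\epsilon\big(|w_1+w_2|_g-|w_1|_g-|w_2|_g\big)+o(\epsilon),\qquad |w|_g=\sqrt{-g(w,w)},$$
which is positive by the strict reverse triangle inequality.

After rescaling the affine parameters we thus have a single geodesic through the chosen points. Take increasing finite sets of points with dense union. Lemma 3.4 with $g_i=g$ gives a geodesic through a dense subset of $\gamma$. Since $\tau$ increases strictly along both curves, they agree up to parametrization. The last assertion follows from Theorem 3.3. $\square$

### 3.5 Nonexpanding impulsive waves

We apply Theorem 3.2 to (2.3) with the single phase $U$, and Theorems 3.3 and 3.5 with the phases $U,V$.

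**Corollary 3.6.** *Consider (2.3), with any $\Lambda$ and $H\in\mathcal C^{3,1}_{\rm loc}$, on the region where it is defined and nondegenerate. Every causal vector, including those based on $\{U=0\}$, determines a unique maximal geodesic. These geodesics depend continuously on their data and are exactly the local maximizers. They are the $\mathcal C^1$-limits of the geodesics of the metrics obtained by mollifying $U_+$. Near any vector with $\dot U\ne0$, of any causal character, the geodesic flow is Lipschitz.*

For smooth $H$, the geodesics which meet $\{U\ne0\}$ are complete by [1], after passing to the background coordinates where necessary. The only other causal geodesics are the generators of $\{U=0\}$. On them $\omega$ is constant, so $V$ is an affine parameter. Completeness thus extends to all causal data. It cannot hold in our general class, as the Khan–Penrose solution shows.

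## 4 Sharpness

Geodesics of $\mathcal C^1$-metrics have long been known to branch (see [3]). We show that this happens as soon as (B) fails.

**Theorem 4.1.** *Let $1/q_1+1/q_2>1$. In every dimension $n\ge2$ there is a $\mathcal C^1$-metric of the form (2.2), satisfying (A) and (C) with these exponents, which has two distinct timelike $\mathcal C^2$-geodesics with the same initial data. For $n\geq3$ the same holds for null geodesics.*

**Proof:** Let $u=t-x$, $v=t+x$ and $g=e^F(-dt^2+dx^2)$. A timelike graph $x=\xi(t)$ is a pregeodesic if and only if
$$\xi''=-\tfrac12(1-\xi'^2)(F_x+\xi'F_t).\tag{4.1}$$
Choose $\sigma$ with $1-1/q_1<\sigma<1/q_2$. Then choose $m\ge5$ such that $m(\sigma-1+1/q_1)>2$ and $m(1/q_2-\sigma)>2$. For $k\ge k_0$, with $k_0$ large, put
$$t_k=k^{-1/2},\qquad a_k=t_k^m,\qquad r_k=t_k^{m-1/2}.$$
The intervals $|t-t_k|\le r_k$ are disjoint, because $t_k-t_{k+1}\sim t_k^3/2$.

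Take $0\le\chi\in\mathcal C_c^\infty(-1,1)$ with $\chi(0)=1$. Define $\xi$ by $\xi=0$ for $t\le0$ and
$$\xi''(t)=\sum_k\frac{a_k}{r_k}\,\chi\Big(\frac{t-t_k}{r_k}\Big).$$
As $a_k/r_k\to0$, we have $\xi\in\mathcal C^2$. Summation shows that $\xi'(t)$ and $\xi(t)$ are comparable to $t^{m-2}$ and $t^{m-1}$ for $0<t\le t_{k_0}+r_{k_0}$. In particular $\xi(t)>r_k$ on the $k$-th interval. Set $F=\sum_kF_k$, where
$$F_k=-\frac{2a_k}{r_k}\,\frac{x-\xi(t)}{(1-\xi'(t)^2)^2}\;\chi\Big(\frac{t-t_k}{r_k}\Big)\,\chi\Big(\frac{x-\xi(t)}{r_k}\Big).$$
On the $k$-th interval $|\xi''|\le C/r_k$ and $|\xi'''|\le C/r_k^2$. Hence
$$|\partial^lF_k|\le Ca_kr_k^{-l}\qquad(l=0,1,2).$$
The supports accumulate only at the origin, so $F\in\mathcal C^1$ and $dF(0)=0$.

The supports miss the axis $x=0$, which is therefore a geodesic. On the graph of $\xi$ we have $F_x=-2\xi''/(1-\xi'^2)^2$ and $F_t=-\xi'F_x$, so (4.1) holds there too. The two curves have the same tangent at the origin and differ for $t>0$.

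It remains to check (A). On $\operatorname{supp}F_k$ the coordinates $u,v$ range over intervals $A_k,B_k$ of length $6r_k$. Put
$$\mu_1=1+\sum_k\frac{a_k^{\sigma}}{r_k}1_{A_k},\qquad\mu_2=1+\sum_k\frac{a_k^{1-\sigma}}{r_k}1_{B_k}.$$
Then $|F_u|\le C\mu_1$, $|F_v|\le C\mu_2$ and $|F_{uv}|\le C\mu_1\mu_2$. Since $r_k\ge a_k$, the $k$-th terms have $L^{q_1}$- and $L^{q_2}$-norms at most $Ca_k^{\sigma-1+1/q_1}$ and $Ca_k^{1/q_2-\sigma}$, respectively. Both are summable by the choice of $m$. Condition (C) holds with $\zeta_j=0$.

For $n\ge3$ we add flat directions. Moving along one of them with unit speed turns the two unit timelike geodesics into null geodesics with the same data. $\square$

**Example 4.2 (the exponent in (C)).** Given $1\le q<2$, choose $s$ with $1-1/q<s<1/2$, and let
$$g=-2\,du\,dv+(d\theta-b\,du)^2,\qquad b=(v_+)^s.$$
Then (A) and (B) hold with exponents $(\infty,q)$, and (C) holds with $L^q$ in place of $L^2$. In $\{v>0\}$ the momentum $(p_u,p_v,p_\theta)=(0,-1/(2b),-1)$ solves Hamilton's equations with $E=0$ and
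$$\dot u=\frac1{2b},\qquad\dot v=b,\qquad\dot\theta=-\frac12.$$
Since $du/dv=\frac12v^{-2s}$ is integrable, this null geodesic has a past endpoint on $\{v=0\}$. It arrives there at finite affine parameter with $\dot u\to\infty$, so it cannot be continued. Thus Theorem 3.3(ii) fails. The mechanism is that of the causal bubbles of Chruściel and Grant [21].

**Example 4.3 (tangential spacelike data).** Take (2.3) with $\Lambda=0$ and smooth $H$. At $U=\dot U=0$, the geodesic equations on both sides give $\ddot U=0$ and $\ddot X^i=0$. They give $\ddot V=0$ from $U<0$, but $\ddot V=-H_{,ij}\dot X^i\dot X^j$ from $U>0$. If this expression is nonzero, the geodesics in $\{U=\pm\epsilon\}$ have different limits as $\epsilon\to0$, and both limits are Filippov solutions with the same data. So Theorem 3.3 does not extend to tangential spacelike vectors, even for the waves of [1].

## Appendix A: Differentiability and limits

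**Lemma A.1.** *Assume (A). There are null sets $Z_j\subset I_j$ such that:*

*(a) $G$ and $\partial_xG$ are continuous, and their increments are bounded by $C\big(|x-\hat x|+\sum_k|M_k(y_k)-M_k(\hat y_k)|\big)$.*

*(b) For $y_j\notin Z_j$, the derivative $\partial_{y_j}G$ exists for all values of the other variables and is bounded by $C\mu_j(y_j)$. If $\hat y_j=y_j$, then*
$$|\partial_{y_j}G(y,x)-\partial_{y_j}G(\hat y,\hat x)|\le C\mu_j(y_j)\Big(|x-\hat x|+\sum_{k\ne j}|M_k(y_k)-M_k(\hat y_k)|\Big).$$

*(c) $G$ is differentiable at $(y,x)$ whenever $y_j\notin Z_j$ for all $j$.*

**Proof:** Mollify, integrate (A) along coordinate directions, and pass to the limit. This gives (a). It also gives the bounds in (b) for difference quotients in $y_j$, with $\mu_j(y_j)$ replaced by the mean of $\mu_j$ over the corresponding interval.

Fix a countable dense set of values of the other variables. For each of them $G$ is absolutely continuous in $y_j$. Let $Z_j$ consist of the points where one of these functions is not differentiable, and of the non-Lebesgue points of $\mu_j$. For $y_j\notin Z_j$, the difference quotients are equicontinuous in the other variables and converge on a dense set. So they converge locally uniformly, which proves (b). Changing one variable at a time and using this uniform convergence gives (c). $\square$

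By the continuity in (b), after enlarging $Z_j$ we may also assume that (C) holds at every point with $x^j\notin Z_j$.

**Lemma A.2.** *Let $g_i$ approximate $g$. Consider $g_i$-geodesics on a fixed compact interval such that $(x_i,p_i)$ stays in a compact set and $|du_j(\dot x_i)|\ge c>0$ for all $j$. Then a subsequence converges in $\mathcal C^1$ to a transversal geodesic of $g$.*

**Proof:** By (3.2) and (2.1), a subsequence converges uniformly to some $(x,p)$, and $\dot x=g^{-1}p$. We pass to the limit in (3.1). By Lemma A.1(a) the $\partial_xG_i$ are equicontinuous. So they converge locally uniformly to $\partial_xG$, which settles the term $j=0$.

For $j\ge1$ the term has the form
$$\int\partial_{y_j}G_i\big(y,W_i(y)\big)\,\Psi_i(y)\,dy.$$
Here $W_i$ collects the other arguments of $G_i$, and $\Psi_i$ collects the continuous factors in $f_j$. The endpoints of integration converge, and short end pieces contribute uniformly little by (2.1). On the rest of the interval, $W_i\to W$ and $\Psi_i\to\Psi$ uniformly.

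Replace $W_i,\Psi_i$ by fixed step functions close to $W,\Psi$. By Lemma A.1(b) and (2.1), the error is small, uniformly for large $i$ and also for $G$ itself. The new integral is a finite linear combination of increments of $G_i$ in $y_j$. It converges to the same expression for $G$. Hence (3.1) holds for $(x,p)$, and by Lemma A.1(c) the limit is a geodesic. $\square$
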